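\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}

\begin{document}

\title[Staircases and disconnected Hilbert schemes]{Numerical semigroups, staircases, and \\ disconnected Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


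\begin{abstract}
The chambers of a Kunz fan are indexed by certain staircases, and one passes between neighboring chambers by a cut-and-paste move. Whether such moves reach every staircase of a lattice is a question about the connectedness of a Hilbert scheme:\ Nakamura's $G$-Hilbert scheme for a lattice of finite index, and the toric Hilbert scheme for the lattice of an affine or numerical semigroup. We prove that connectedness fails in three basic cases. First, the $G$-Hilbert scheme of a cyclic group $G \subset \GL_5(\CC)$ of order $20$ has an isolated point. Second, toric Hilbert schemes of codimension $4$ can have arbitrarily many connected components; they are irreducible in codimension $2$, and the smaller of Santos's disconnected examples has codimension $20$. Third, the toric Hilbert scheme of a numerical semigroup, the setting in which Arnold began the subject, can have arbitrarily many connected components.
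\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

A numerical semigroup is an additive submonoid of $\ZZ_{\ge 0}$ with finite complement. Those containing a given integer $m$ are parametrized by integer points of the Kunz cone~\cite{kunz}, whose faces are indexed by finite nilsemigroups~\cite{kunzfaces1}. Brower, McDonough, and O'Neill~\cite{kunzwalk} assembled the faces with a prescribed set of atoms into a fan, showed that its chambers correspond to staircase nilsemigroups, and described how to cross a wall by cutting off part of a staircase and pasting it elsewhere. They also observed that this move can produce a staircase that belongs to no face of the Kunz cone. One can therefore keep walking outside of the fan, and it is natural to ask whether every staircase is eventually reached.

In other language, this question has a long history. The staircases of a lattice $L \subseteq \ZZ^n$ are the torus-fixed points of a scheme $\cH(L)$, and each cut-and-paste move follows a rational curve in $\cH(L)$. When $L$ is the lattice of relations of a numerical semigroup, the points of $\cH(L)$ are the $A$-graded algebras of Arnold~\cite{arnold}, which were classified for 3 generators in~\cite{arnold,kpr}. Sturmfels~\cite[Chapter~10]{grobpoly} extended the theory to affine semigroups, where $\cH(L)$ is the toric Hilbert scheme of Peeva and Stillman~\cite{peevastillman}, and Maclagan and Thomas~\cite{flipgraph} proved that this scheme is connected if and only if any two staircases are joined by a sequence of moves. When $L$ has finite index, as it does for a Kunz fan, $\cH(L)$ is the $G$-Hilbert scheme of a finite abelian group $G \subset \GL_n(\CC)$, a central object in the McKay correspondence~\cite{nakamura,multigraded}.

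If $L$ has rank 2, then $\cH(L)$ is smooth and irreducible~\cite{gasharovpeeva,ranktwo,peevastillman}. In rank 3 it can be reducible, both for numerical semigroups~\cite{grobpoly} and for cyclic groups~\cite{mckay}. Connectedness has proven more delicate. Santos~\cite{santos2}, building on his construction of a disconnected graph of triangulations~\cite{santos1}, found the first disconnected toric Hilbert schemes. They come from 6-dimensional affine semigroups, and the smaller has a lattice of rank~20. We know of no previous disconnected example for a lattice of finite index, for a lattice of small rank, or for a numerical semigroup.

In this paper, we show that connectedness fails in all three settings.
\begin{enumerate}[(i)]
\item
There is a staircase nilsemigroup on $\ZZ_{20}$ with 5 atoms that is an isolated reduced point of its $G$-Hilbert scheme, and so admits no move at all (Theorem~\ref{t:isolated}). Consequently, for every $k \ge 5$, some cyclic subgroup of $\GL_k(\CC)$ has a disconnected $G$-Hilbert scheme (Corollary~\ref{c:ghilb}).

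\item
Toric Hilbert schemes of lattices of rank 4 can have arbitrarily many connected components (Theorem~\ref{t:rankfour}).

\item
Toric Hilbert schemes of numerical semigroups can have arbitrarily many connected components (Theorem~\ref{t:numerical}).
\end{enumerate}
Our methods do not decide rank 3, nor $G$-Hilbert schemes in dimension 4; see Section~\ref{subsec:questions}.

The proofs use no computer calculations. The staircase in~(i) is a union of segments along the coordinate axes, and we compute its tangent space directly. For~(ii) and~(iii), we adapt an idea of Santos~\cite{santos1,santos2}:\ an orientation in which every edge is the long side of a transitive triangle cannot be changed one edge at a time. Section~\ref{sec:frames} turns this into a criterion involving only 42 small fibers of $L$. The main work, in Section~\ref{sec:rankfour}, is to place these fibers in a 3-dimensional lattice, and then to use a single additional dimension to dispose of every fiber on which the orientation would be inconsistent.

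%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:background}

We collect here the needed facts about staircases and multigraded Hilbert schemes; more detail can be found in~\cite{kunzwalk,multigraded,grobpoly}.

Fix a lattice $L \subseteq \ZZ^n$. The \emph{degree} of $u \in \ZZ_{\ge 0}^n$ is its class in $\ZZ^n/L$, and its \emph{fiber} is the set $(u + L) \cap \ZZ_{\ge 0}^n$. A \emph{staircase} of $L$ is a set $D \subseteq \ZZ_{\ge 0}^n$ that is closed downward under the component-wise partial order and contains exactly one element of each fiber. We call the minimal elements of $\ZZ_{\ge 0}^n \setminus D$ the \emph{outer Betti elements} of $D$. Two families of lattices are of particular interest.
\begin{itemize}
\item
If $A = \{p_1, \ldots, p_k\}$ generates a finite abelian group, let
$$L_A = \{z \in \ZZ^k : z_1p_1 + \cdots + z_kp_k = 0\}.$$
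When the group is $\ZZ_m$, the staircases of $L_A$ containing $e_1, \ldots, e_k$ are the sets of factorizations of non-nil elements in the modular staircase nilsemigroups with atom set $A$, in the sense of \cite[Definitions~3.2 and~4.1]{kunzwalk}.

\item
If $S$ is a numerical semigroup with minimal generators $s_1, \ldots, s_n$, let
$$L_S = \{z \in \ZZ^n : z_1s_1 + \cdots + z_ns_n = 0\}.$$
A staircase of $L_S$ selects one factorization of each element of $S$, in such a way that every part of a selected factorization is also selected. The number $n$ is the \emph{embedding dimension} of $S$.
\end{itemize}

Grade $R = \CC[x_1, \ldots, x_n]$ by $\ZZ^n/L$. We consider the homogeneous ideals $I \subseteq R$ such that $(R/I)_\gamma$ is 1-dimensional whenever $\gamma$ is the degree of a monomial. One example is the \emph{lattice ideal} $I_L = \langle x^u - x^v : u - v \in L \rangle$, which contains no monomials. The monomial examples are the ideals $I_D = \langle x^u : u \notin D \rangle$, where $D$ is a staircase.

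\begin{thm}[{\cite[Theorem~1.1 and Proposition~1.6]{multigraded}}]\label{t:hilbertscheme}
There is a quasiprojective scheme $\cH(L)$ whose points over a $\CC$-algebra $\cO$ are the homogeneous ideals $I \subseteq \cO \otimes R$ such that $((\cO \otimes R)/I)_\gamma$ is locally free of rank 1 over $\cO$ whenever $\gamma$ is the degree of a monomial. The tangent space of $\cH(L)$ at a closed point $I$ is $\Hom_R(I, R/I)_0$.
\end{thm}

In particular, each fiber determines a line bundle on $\cH(L)$, the monomials of that fiber are global sections that generate it, and multiplication by a monomial is a homomorphism between such line bundles.

If $\ZZ^n/L$ is torsion-free and $L \cap \ZZ_{\ge 0}^n = \{0\}$, then every fiber is finite, $I_L$ is a toric ideal whose codimension is the rank of $L$, and $\cH(L)$ is called a \emph{toric Hilbert scheme}. If $\ZZ^n/L$ is finite, then $G = \Hom(\ZZ^n/L, \CC^*)$ is a diagonal subgroup of $\GL_n(\CC)$, and $\cH(L)$ is the \emph{$G$-Hilbert scheme}. It parametrizes the $G$-invariant subschemes of $\CC^n$ whose coordinate ring is the regular representation of $G$.

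The torus $(\CC^*)^n$ acts on $\cH(L)$. Two staircases differ by a \emph{flip} if their ideals are the two limit points of a 1-dimensional orbit. This is the geometric form of the moves in~\cite{flipgraph,nakamura} and of the wall crossing in \cite[Theorem~5.5]{kunzwalk}. A sequence of flips never leaves a connected component of $\cH(L)$. Initial ideals of $I_L$, which include the ideals of all staircase Kunz nilsemigroups \cite[Remark~5.7]{kunzwalk}, lie in the connected component of~$I_L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isolated staircase nilsemigroups}
\label{sec:isolated}

Throughout this section, $L \subseteq \ZZ^k$ has finite index and $k \ge 3$. We work with the following staircases, which are versions with unequal arms of the semicrosses studied in~\cite{steinszabo}.

\begin{defn}\label{d:star}
A staircase $D$ of $L$ is a \emph{star} if
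$$D = \{0\} \cup \{je_i : 1 \le i \le k, \ 1 \le j \le d_i\}$$
for some $d_1, \ldots, d_k \ge 1$. We call $d_1e_1, \ldots, d_ke_k$ the \emph{tips} of $D$. The outer Betti elements of a star are the vectors $e_i + e_j$ with $i \ne j$ and the vectors $(d_i + 1)e_i$.
\end{defn}

\begin{example}\label{e:twenty}
Let $A = \{1, 5, 9, 13, 17\} \subset \ZZ_{20}$. The table
$$
\begin{array}{c|ccccc}
p & 1 & 5 & 9 & 13 & 17 \\
2p & 2 & 10 & 18 & 6 & 14 \\
3p & 3 & 15 & 7 & 19 & 11 \\
4p & 4 & & 16 & 12 & 8
\end{array}
$$
lists each nonzero element of $\ZZ_{20}$ once, so its columns are the arms of a star. The tips have degrees $4$, $15$, $16$, $12$, and $8$. A sum of two distinct atoms is congruent to $2$ modulo~$4$, and the remaining outer Betti elements have degree $0$ or $5$. Thus no outer Betti element has the degree of a tip.
\end{example}

\begin{prop}\label{p:star}
Suppose $D$ is a star and no outer Betti element of $D$ has the same degree as a tip. Then $I_D$ is an isolated reduced point of $\cH(L)$.
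\end{prop}

\begin{proof}
By Theorem~\ref{t:hilbertscheme}, it suffices to show that any $\varphi \in \Hom_R(I_D, R/I_D)_0$ vanishes on $x^u$ for each outer Betti element $u$. Let $je_c$ be the element of $D$ in the fiber of $u$. We may assume $c \notin \supp(u)$. Indeed, if $j = 0$, then $c$ can be chosen freely and $|\supp(u)| \le 2 < k$. If $j > 0$ and $c \in \supp(u)$, then $u - e_c$ and $(j-1)e_c$ would be distinct elements of $D$ in the same fiber.

We have $\varphi(x^u) = \alpha x_c^j$ for some $\alpha \in \CC$. Since $je_c$ is not a tip, $x_c^{j+1}$ is nonzero in $R/I_D$. Fix $a \in \supp(u)$. Then $x_ax_c \in I_D$, so
$$\alpha x_c^{j+1} = \varphi(x_cx^u) = x^{u - e_a}\varphi(x_ax_c).$$
The monomial $x^{u-e_a}$ is divisible by some variable $x_b$ with $b \ne c$, and the multiples of $x_b$ in $R/I_D$ are spanned by the positive powers of $x_b$. This forces $\alpha = 0$.
\end{proof}

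Example~\ref{e:twenty} is the case $(d,q) = (4,5)$ of the following.

\begin{thm}\label{t:isolated}
Fix $d \ge 4$ and a prime $q > d$. Let $m = dq$, and let $A \subset \ZZ_m$ consist of the $q$ elements congruent to $1$ modulo $d$. Some modular staircase nilsemigroup with atom set $A$ is an isolated reduced point of $\cH(L_A)$. In particular, it admits no flips, and $\cH(L_A)$ is disconnected.
\end{thm}

\begin{proof}
Identify $\ZZ_m$ with $\ZZ_d \times \ZZ_q$, so that $A = \{(1,t) : t \in \ZZ_q\}$, and index coordinates by $t \in \ZZ_q$. The vector $je_t$ has degree $(j, jt)$. Since $1, \ldots, d$ are invertible modulo $q$, the vectors $je_t$ with $1 \le j \le d$ take each degree exactly once, and $de_0$ is the one of degree~$0$. Replacing $de_0$ by $0$ yields a star $D$. Its tips are $(d-1)e_0$ and the vectors $de_t$ with $t \ne 0$, and their degrees are $(-1, 0)$ and $(0, dt)$, respectively.

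The outer Betti elements of $D$ are $e_t + e_{t'}$ for $t \ne t'$, $(d+1)e_t$ for $t \ne 0$, and $de_0$. Their degrees are $(2, t + t')$, $(1, (d+1)t)$, and $(0,0)$. As $d \ge 4$, none of these is the degree of a tip, so Proposition~\ref{p:star} applies. Finally, $I_L \ne I_D$ is a second point of $\cH(L)$ for $L = L_A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Paley frames}
\label{sec:frames}

Throughout this section, $L \subseteq \ZZ^n$ is an arbitrary lattice. The main result is Theorem~\ref{t:frame}, which separates components of $\cH(L)$ using finitely many fibers and requires no control over the others.

For $a, b \in \ZZ_7$, write $a \to b$ if $b - a \in \{1,2,4\}$. This orients each pair of elements of~$\ZZ_7$, and the result is known as the Paley tournament. By a \emph{triple} we mean one of the 21 three-term arithmetic progressions in $\ZZ_7$; each pair lies in exactly three triples. Since $\{1,2,4\}$ is closed under division by 2 in $\ZZ_7$,
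\begin{equation}\label{eq:midpoint}
a \to b \qquad \text{implies} \qquad a \to c \to b \quad \text{for} \quad c = \tfrac{1}{2}(a+b).
\end{equation}
Hence every triple is a transitive triangle, and every pair is the long side of some triple.

\begin{defn}\label{d:frame}
Fix distinct vectors $\lambda_a \in L$ for $a \in \ZZ_7$. For nonempty $W \subseteq \ZZ_7$, let $\mu_W$ denote the component-wise minimum of the $\lambda_a$ with $a \in W$, and let
$$u(W,a) = \lambda_a - \mu_W \in \ZZ_{\ge 0}^n \qquad \text{for} \qquad a \in W.$$
These vectors lie in a common fiber. We call $(\lambda_a)$ a \emph{Paley frame} if they comprise the entire fiber whenever $W$ is a pair or a triple.

A staircase $D$ is \emph{positive} on this frame if $u(\{a,b\}, a) \in D$ whenever $a \to b$, and \emph{negative} if $u(\{a,b\}, b) \in D$ whenever $a \to b$.
\end{defn}

\begin{thm}\label{t:frame}
Each Paley frame of $L$ determines disjoint subsets $Z^+, Z^- \subseteq \cH(L)$ that are open and closed and do not contain $I_L$. If a staircase $D$ is positive on the frame, then $I_D \in Z^+$, and if it is negative, then $I_D \in Z^-$.
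\end{thm}

\begin{proof}
Let $Z^+$ be the common zero locus of the sections $x^{u(\{a,b\},b)}$ for $a \to b$, and let $Z^-$ be that of the sections $x^{u(\{a,b\},a)}$. Both are closed. They are disjoint because the two monomials in the fiber of a pair generate a line bundle. The claims about $I_L$ and $I_D$ are immediate, so it remains to prove openness. Since~\eqref{eq:midpoint} also holds with all arrows reversed, it suffices to treat $Z^+$.

Fix a point of $Z^+$, with local ring $(\cO, \mathfrak m)$, and work in the stalks at this point. For each $a \to b$, the section $x^{u(\{a,b\},a)}$ is a generator, so
$$x^{u(\{a,b\},b)} = t_{ab} \, x^{u(\{a,b\},a)}$$
for some $t_{ab} \in \mathfrak m$. Let $T = \{a,c,b\}$ be as in~\eqref{eq:midpoint}, and write $y_i = x^{u(T,i)}$ for $i \in T$. For each pair $W \subset T$, multiplication by $x^{\mu_W - \mu_T}$ sends $x^{u(W,i)}$ to $y_i$. This gives
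$$y_c = t_{ac}y_a, \qquad y_b = t_{cb}y_c, \qquad \text{and} \qquad y_b = t_{ab}y_a.$$
The sections $y_a$, $y_b$, $y_c$ generate a free $\cO$-module of rank 1, so $y_a$ is a basis of it, and thus
$$t_{ab} = t_{ac}t_{cb}.$$
The ideal $\mathfrak t \subseteq \mathfrak m$ generated by all 21 elements $t_{ab}$ therefore satisfies $\mathfrak t = \mathfrak t^2$. By Nakayama's lemma $\mathfrak t = 0$, so $Z^+$ contains a neighborhood of the chosen point.
\end{proof}

\begin{cor}\label{c:manyframes}
Suppose $L$ has $r$ Paley frames, and every assignment of signs to these frames is realized by some staircase. Then $\cH(L)$ has more than $2^r$ connected components.
\end{cor}

\begin{proof}
Intersecting one of $Z^+$ and $Z^-$ from each frame yields $2^r$ disjoint nonempty sets that are open and closed, and $I_L$ lies in none of them.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
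\section{Lattices of rank four}
\label{sec:rankfour}

Throughout this section, fix $r \ge 1$, let $V$ be the disjoint union of $r$ copies of $\ZZ_7$, and let $K$ be the product of the first $\binom{21r}{2}$ primes. Pairs and triples are always taken within a single copy of $\ZZ_7$.

We construct a lattice of rank 4 to which Corollary~\ref{c:manyframes} applies. The construction has three steps.
\begin{enumerate}[(1)]
\item
Place $V$ in a 3-dimensional lattice so that each triple is an empty lattice triangle. The plane of each triple can be linearly ordered in agreement with the tournament. The orders on two planes may disagree on their line of intersection, but we arrange for the lattice points on any such line to be very far apart (Lemma~\ref{l:points}).

\item
Add a fourth coordinate, the height, so that any fiber containing a horizontal set on which these orders are inadequate also contains a higher point (Lemma~\ref{l:shift} and Proposition~\ref{p:toplayer}).

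\item
From each fiber, select the largest among the points of maximal height (Theorem~\ref{t:rankfour}).
\end{enumerate}

Given points $p_a \in \RR^3$ for $a \in V$ and a triple $T$, we write $H_T$ for the linear span of the \emph{edge vectors} $p_a - p_b$ with $a, b \in T$ distinct.

\begin{lemma}\label{l:points}
There exist a lattice $\Lambda \subset \QQ^3$ of rank 3, distinct points $p_a \in \Lambda$ for $a \in V$, and rational linear forms $f_1, \ldots, f_4$ on $\RR^3$ with sum 0, any three of which are linearly independent, such that the following hold.
\begin{enumerate}[(a)]
\item
The spaces $H_T$ are distinct planes, and if $T = \{a,b,c\}$, then $p_a - p_c$ and $p_c - p_b$ form a basis of $\Lambda \cap H_T$.

\item
We have $|f_i(p_a)| < 1$ for all $i$ and $a$.

\item
If $|T \cap T'| \le 1$ and $v$ generates $\Lambda \cap H_T \cap H_{T'}$, then $|f_i(v)| \ge K^2$ for all $i$.
\end{enumerate}
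\end{lemma}

\begin{proof}
Choose points $\overline p_a \in \RR^3$ whose coordinates are algebraically independent over~$\QQ$. The corresponding spaces $\overline H_T$ are distinct planes. Choose the $f_i$ so that none of them vanishes on any line $\overline H_T \cap \overline H_{T'}$, and scale them so that every $|f_i(\overline p_a)| < 1$. We will take
$$\Lambda = \tfrac{1}{N_1}\ZZ \times \tfrac{1}{N_2}\ZZ \times \tfrac{1}{N_3}\ZZ
\qquad \text{and} \qquad
p_a = \big( \tfrac{X_a}{N_1}, \tfrac{Y_a}{N_2}, \tfrac{Z_a}{N_3} \big).$$
We claim this can be done with each $p_a$ arbitrarily close to $\overline p_a$, and with the integer points $(X_a, Y_a, Z_a)$ of each triple affinely independent modulo every prime.

We choose one coordinate at a time. Any finite set of compatible congruence conditions on a coordinate can be met with as good an approximation as desired, by taking its denominator $N_i$ large. Assign distinct vectors in $\{0,1\}^3$ to the elements of each copy of $\ZZ_7$, and require $(X_a, Y_a, Z_a)$ to reduce to its assigned vector modulo each prime $\ell < 21$. This handles those primes, as three distinct vectors in $\{0,1\}^3$ are affinely independent over any field. Now choose the $X_a$, which are distinct if the approximation is close enough. Next choose the $Y_a$ so that, for each prime $\ell > 21$ dividing some $X_a - X_b$ with $a \ne b$, they are distinct modulo $\ell$ within each copy of $\ZZ_7$. The points $(X_a, Y_a)$ of a triple are then distinct modulo every prime $\ell > 21$. For a close approximation they are not collinear over $\QQ$, so they are collinear modulo only finitely many primes. For such a prime $\ell > 21$, the lifted triple is collinear modulo $\ell$ precisely when one nontrivial linear equation in the $Z_a$ holds. Since 21 hyperplanes cannot cover $\ZZ_\ell^7$, we may prescribe the $Z_a$ modulo $\ell$ so that none of these equations holds. This proves the claim.

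By the claim, the $2 \times 2$ minors of two edge vectors of a triple, written in the standard basis of $\Lambda$, have no common factor. Thus~(a) and~(b) hold for every sufficiently close approximation.

For~(c), fix $T$ and $T'$ with $|T \cap T'| \le 1$, and take a sequence of approximations converging to $(\overline p_a)$. By~(a),
$$v = \alpha_1u_1 + \alpha_2u_2 = \alpha_3u_3 + \alpha_4u_4$$
for some nonzero $\alpha \in \ZZ^4$, where $u_1, u_2$ are fixed edges of $T$ and $u_3, u_4$ are fixed edges of $T'$. If $v$ were bounded along a subsequence, then so would be $\alpha$, and in the limit we would obtain a nontrivial integer relation among $\overline u_1, \ldots, \overline u_4$. These four edges form a forest on $V$, so this would be a nontrivial integer relation among the $\overline p_a$, which is impossible. Hence $|v| \to \infty$. The line $\RR v$ converges to $\overline H_T \cap \overline H_{T'}$, on which no $f_i$ vanishes, so $|f_i(v)| \to \infty$ for each $i$.
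\end{proof}

Fix the data in Lemma~\ref{l:points}. We call the lines $H_T \cap H_{T'}$ with $|T \cap T'| \le 1$ \emph{stray}. No edge vector lies on a stray line, since edge vectors are primitive and each $f_i$ has absolute value less than 2 on them. For each triple $T$, let $n_T$ be a linear form with kernel $H_T$ and $n_T(\Lambda) = \ZZ$.

\begin{defn}\label{d:tame}
A finite nonempty set $Q \subset \Lambda$ is \emph{tame} if
\begin{enumerate}[(i)]
\item
no difference of two distinct points of $Q$ lies on a stray line, and

\item
$Q$ is collinear or lies in a translate of some $H_T$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{l:shift}
There exist a prime $s$ and a vector $\delta \in \QQ^3$ with the following properties.
\begin{enumerate}[(a)]
\item
We have $n_T(j\delta) \notin \ZZ$ for every triple $T$ and every integer $0 < j < s$.

\item
If a finite nonempty set $Q \subset \Lambda$ is not tame, then for some integer $1 \le j \le sK$, there is a point $y \in \Lambda + j\delta$ within distance 1 of $\conv(Q)$ such that
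$$\min_Q n_T \le n_T(y) \le \max_Q n_T
\qquad \text{and} \qquad
f_i(y) \ge \min_Q f_i + \frac{j}{s}$$
for all $T$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the list of forms $\pm n_T$ and $f_i$, and let $\nu$ be the least positive value that any of them takes on $\Lambda$. Suppose $Q$ fails condition~(ii) of Definition~\ref{d:tame}. Then no $n_T$ is constant on $Q$, and at most one $f_i$ is. For each $b \in \mathcal B$, pick a point of $Q$ maximizing~$b$. At the average of these points, each $b \in \mathcal B$ that is not constant on $Q$ exceeds $\min_Q b$ by at least $\nu/|\mathcal B|$. If some $f_i$ is constant on $Q$, move this average by a short fixed vector on which $f_i$ is positive. We conclude that there is an $\epsilon \in (0,1)$, independent of $Q$, and a ball of radius $\epsilon$ lying within distance 1 of $\conv(Q)$, on which
\begin{equation}\label{eq:ball}
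b \ge \min_Q b + \epsilon \qquad \text{for all} \qquad b \in \mathcal B.
\end{equation}

The torus $\RR^3/\Lambda$ is compact and has an element whose positive multiples are dense. Thus there are an integer $J$ and a nonempty open set $U \subseteq \RR^3/\Lambda$ such that, whenever the class of $\delta$ lies in $U$, every ball of radius $\epsilon$ meets $\Lambda + j\delta$ for some $1 \le j \le J$.

Let $v_1, v_2, \ldots$ be primitive vectors of $\Lambda$ spanning the stray lines, one for each line, and let $\ell_1, \ell_2, \ldots$ be distinct primes dividing $K$. We take
$$\delta = \frac{\rho}{s} + \sum_h \frac{v_h}{\ell_h},$$
where $s > \max\{K, J/\epsilon\}$ is prime and $\rho \in \Lambda$. The number of classes $\rho \in \Lambda/s\Lambda$ that place $\delta$ in $U$ grows like a positive multiple of $s^3$, while at most $21rs^2$ classes have $s \mid n_T(\rho)$ for some $T$. For large $s$, we can therefore choose $\rho$ so that $\delta$ lies in $U$ and $s$ divides no $n_T(\rho)$.

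If $n_T(j\delta) \in \ZZ$, then multiplying by $K$ shows that $s$ divides $Kjn_T(\rho)$, so $s \mid j$. This proves~(a).

If $Q$ fails condition~(ii), choose $y \in \Lambda + j\delta$ with $1 \le j \le J$ in the ball found above. Since $j/s < \epsilon$, part~(b) follows from~\eqref{eq:ball}. Suppose instead that $Q$ fails condition~(i), so that $\conv(Q)$ contains $p$ and $p + v_h$ for some $p \in Q$ and some $h$. Let $j = sK/\ell_h$. This integer is divisible by $s$ and by every prime factor of $K$ other than $\ell_h$, but not by $\ell_h$. Hence $j\delta \in \Lambda + \theta v_h$ for some $\theta$ with $1/K \le \theta \le 1 - 1/K$. The point $y = p + \theta v_h$ lies in $\conv(Q)$, so it satisfies the inequalities for each $n_T$. Moreover, Lemma~\ref{l:points}(c) gives
$$f_i(y) \ge \min\{f_i(p), f_i(p + v_h)\} + \frac{|f_i(v_h)|}{K} \ge \min_Q f_i + K \ge \min_Q f_i + \frac{j}{s},$$
which completes the proof.
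\end{proof}

We can now define the lattice. Fix $s$ and $\delta$ as in Lemma~\ref{l:shift}, a basis $g_1, g_2, g_3$ of $\Hom(\Lambda, \ZZ)$, and an integer $C$ exceeding $\|g_i\|(1 + sK|\delta|)$ for each $i$. Let $M = \Lambda \times \ZZ$. We say $\xi = (p,j) \in M$ has \emph{height} $j$ and \emph{position} $y = p + j\delta$, and we identify $\Lambda$ with the elements of height 0. Consider the following $n = 42r + 8$ linear forms in $\xi$:
\begin{align}
\label{eq:planeforms} &n_T(y) \quad \text{and} \quad {-n_T(y)} && \text{for each triple } T; \\
\label{eq:roofforms} &f_i(y) - j/s && \text{for } i = 1, \ldots, 4; \\
\label{eq:floorforms} &j \quad \text{and} \quad Cj + g_i(p) && \text{for } i = 1, 2, 3.
\end{align}
Multiply those in~\eqref{eq:planeforms} and~\eqref{eq:roofforms} by a positive integer so that they are integer-valued on $M$. Let $B : M \to \ZZ^n$ be the map with these forms as its coordinates, and let $L = B(M)$.

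For $u \in \ZZ_{\ge 0}^n$ and a finite nonempty set $Q \subset M$, write
$$F_u = \{\xi \in M : u + B\xi \ge 0\}
\qquad \text{and} \qquad
[Q] = \{\xi \in M : B\xi \ge \min B(Q)\},$$
where the minimum is component-wise. The fiber of $u$ is $u + B(F_u)$, and $Q \subseteq F_u$ implies $[Q] \subseteq F_u$.

\begin{prop}\label{p:lattice}
The lattice $L$ has the following properties.
\begin{enumerate}[(a)]
\item
It has rank 4, and $\ZZ^n/L$ is torsion-free.

\item
Every nonzero element of $L$ has at least two negative coordinates.

\item
For each copy of $\ZZ_7$ in $V$, the vectors $\lambda_a = Bp_a$ form a Paley frame of $L$.
\end{enumerate}
\end{prop}

\begin{proof}
The forms~\eqref{eq:floorforms} are a basis of $\Hom(M, \ZZ)$, so $B$ has a left inverse over $\ZZ$. This proves~(a).

For~(b), fix a nonzero $\xi = (p,j)$ with position $y$. If $y \ne 0$, then $n_T(y) \ne 0$ for at least two triples $T$. Otherwise, each pair would lie in two triples whose planes contain $y$, and so every edge vector would be parallel to $y$. Each of these two triples contributes a negative coordinate in~\eqref{eq:planeforms}. If $y = 0$, then $p = -j\delta$ and $j \ne 0$. In this case, the four forms~\eqref{eq:roofforms} have the sign of $-j$, and the four forms~\eqref{eq:floorforms} have the sign of $j$ since $C > g_i(\delta)$.

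For~(c), write $P_W = \{p_a : a \in W\}$. We must show $[P_W] = P_W$ for each pair or triple~$W$. Fix a triple $T$ and an element $(p,j) \in [P_T]$ with position $y$. We have $j \ge 0$ by~\eqref{eq:floorforms}. By Lemma~\ref{l:points}(b), $f_i(y) - j/s > -1$ for each $i$, and summing over $i$ gives $j < s$. The form $n_T$ is constant on $P_T$, so~\eqref{eq:planeforms} forces $n_T(y)$ to equal that constant, which is an integer. Lemma~\ref{l:shift}(a) now implies $j = 0$, and thus $p$ is a lattice point in the affine plane through~$P_T$.

Each pair $W \subset T$ lies in another triple $T'$. Since $H_{T'} \ne H_T$, the form $n_{T'}$ is constant on $P_W$ but not on $P_T$. The forms $\pm n_{T'}$ therefore confine $p$ to the same side of the line through $P_W$ as the remaining point of $P_T$. It follows that $p \in \conv(P_T)$, so $p \in P_T$ by Lemma~\ref{l:points}(a). Lastly, for the pair $W = T \cap T'$, we have $[P_W] \subseteq [P_T] \cap [P_{T'}] = P_W$.
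\end{proof}

By Proposition~\ref{p:lattice}(b), each set $F_u$ is finite. We call its elements of maximal height its \emph{top layer}.

\begin{prop}\label{p:toplayer}
Any translate to height 0 of the top layer of $F_u$ is tame.
\end{prop}

\begin{proof}
Let $Q \subset \Lambda$ be such a translate. The operation $Q \mapsto [Q]$ commutes with translation, so $[Q]$ has no element of positive height. Suppose $Q$ is not tame. Take $j$ and $y$ as in Lemma~\ref{l:shift}(b), and let $p = y - j\delta \in \Lambda$. At $\xi = (p,j)$, each form in~\eqref{eq:planeforms} and~\eqref{eq:roofforms} is at least its minimum on $Q$. The point $p$ lies within distance $1 + sK|\delta|$ of $\conv(Q)$, and $j \ge 1$, so the same is true of the forms in~\eqref{eq:floorforms} by the choice of $C$. Thus $\xi \in [Q]$ has positive height, a contradiction.
\end{proof}

\begin{thm}\label{t:rankfour}
For each $r \ge 1$, there is a toric ideal of codimension 4 in $42r + 8$ variables whose toric Hilbert scheme has more than $2^r$ connected components.
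\end{thm}

\begin{proof}
By Proposition~\ref{p:lattice} and Corollary~\ref{c:manyframes}, it suffices to realize each assignment of signs to the $r$ frames of $L$ by a staircase. Fix an assignment, and reverse all arrows in each copy of $\ZZ_7$ that is assigned a negative sign.

Each triple has the form $T = \{a,c,b\}$ with $a \to c \to b$ and $a \to b$. Order the group $\Lambda \cap H_T$ lexicographically with respect to the basis $p_a - p_c$, $p_c - p_b$. Both basis vectors are then positive, as is their sum $p_a - p_b$. Next, choose a positive direction on each rational line through the origin that is not stray. If the line lies in some $H_T$, use the order on $\Lambda \cap H_T$, and otherwise choose arbitrarily. This is unambiguous, since a line that is not stray and lies in both $H_T$ and $H_{T'}$ is spanned by a common edge vector of $T$ and $T'$, on which the two orders agree.

For $\xi, \xi' \in M$ of equal height, write $\xi \succ \xi'$ if $\xi - \xi'$ points in a positive direction. This relation is invariant under translation. It is a total order on any tame set:\ this is clear if the set is collinear, and otherwise the relation is induced by the order on one group $\Lambda \cap H_T$. By Proposition~\ref{p:toplayer}, the top layer of each $F_u$ thus has a largest element, which we denote by $\xi_u$. Let
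$$D = \{u \in \ZZ_{\ge 0}^n : \xi_u = 0\}.$$

For $\xi \in F_u$, we have $F_{u + B\xi} = F_u - \xi$, so $u + B\xi_u$ is the unique element of $D$ in the fiber of $u$. Now suppose $u \in D$ and $0 \le u' \le u$. Then $0 \in F_{u'} \subseteq F_u$, so the top layer of $F_{u'}$ contains $0$ and is contained in the top layer of $F_u$. This means $\xi_{u'} = 0$, and hence $D$ is a staircase. Finally, if $a \to b$, then $[\{p_a, p_b\}] = \{p_a, p_b\}$ and $p_a \succ p_b$, so $u(\{a,b\},a) \in D$. Therefore $D$ has the prescribed sign on each frame.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and open questions}
\label{sec:applications}

\subsection{Numerical semigroups}
\label{subsec:numerical}

A Paley frame involves only finitely many fibers. The next result shows that any finite collection of fibers survives the passage to a suitable numerical semigroup, along with the choices that staircases make in them.

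\begin{prop}\label{p:descent}
Suppose $L \subseteq \ZZ^n$ is a lattice such that $\ZZ^n/L$ is torsion-free and every nonzero element of $L$ has at least two negative coordinates. Fix finitely many fibers of $L$. There is a numerical semigroup $S$ of embedding dimension $n$ with $L \subseteq L_S$ such that
\begin{enumerate}[(a)]
\item
each of the given fibers is also a fiber of $L_S$, and

\item
each staircase of $L$ agrees on the given fibers with some staircase of $L_S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma \subseteq \ZZ^n/L$ be the set of degrees of elements of $\ZZ_{\ge 0}^n$. Let $\Omega \subset \Gamma$ consist of the degrees of the given fibers and of $e_1, \ldots, e_n$. Since $L \cap \ZZ_{\ge 0}^n = \{0\}$, some homomorphism $\phi_0 : \ZZ^n/L \to \ZZ$ is positive on the degree of each $e_i$. The set
$$\Omega' = \{\gamma \in \Gamma : \phi_0(\gamma) \le 3 \max \phi_0(\Omega)\}$$
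is finite, and $\ZZ^n/L$ is torsion-free, so some homomorphism $\phi_1 : \ZZ^n/L \to \ZZ$ is injective on $\Omega'$. For a large enough integer $h$, the map $\phi = h\phi_0 + \phi_1$ is injective on $\Omega'$ and satisfies
$$\tfrac{1}{2}h\phi_0 \le \phi \le \tfrac{3}{2}h\phi_0$$
on $\Gamma$. If $\gamma \in \Omega$ and $\gamma' \in \Gamma$ have $\phi(\gamma') = \phi(\gamma)$, then $\gamma' \in \Omega'$, and so $\gamma' = \gamma$.

Rescale $\phi$ so that its image is $\ZZ$, and let $S = \phi(\Gamma)$. This is a numerical semigroup generated by the images $s_1, \ldots, s_n$ of $e_1, \ldots, e_n$. By the preceding paragraph, for each $\gamma \in \Omega$, the factorizations of $\phi(\gamma)$ in these generators are precisely the elements of the fiber of $L$ of degree $\gamma$. The hypothesis on $L$ implies that each $e_i$ is alone in its fiber, so the $s_i$ are distinct and minimally generate $S$. This proves~(a).

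Fix a total order on the group $\ZZ^n/L$ compatible with addition. For each $t \in S$, take the least element of the finite set $\Gamma \cap \phi^{-1}(t)$, and let $E$ be the set of these least elements. We have $\Omega \subseteq E$. Moreover, if $\gamma, \gamma' \in \Gamma$ and $\gamma + \gamma' \in E$, then $\gamma \in E$, since replacing $\gamma$ by a smaller element with the same image would decrease $\gamma + \gamma'$. For any staircase $D$ of $L$, the elements of $D$ with degree in $E$ thus form a set that is closed downward and contains exactly one factorization of each $t \in S$. This proves~(b).
\end{proof}

\begin{thm}\label{t:numerical}
For each $r \ge 1$, there is a numerical semigroup $S$ of embedding dimension $42r + 8$ whose toric Hilbert scheme $\cH(L_S)$ has more than $2^r$ connected components. In particular, some monomial curve in $\CC^{50}$ has a disconnected toric Hilbert scheme.
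\end{thm}

\begin{proof}
By Proposition~\ref{p:lattice}, we may apply Proposition~\ref{p:descent} to the lattice $L$ of Section~\ref{sec:rankfour} and the fibers of all pairs and triples in its $r$ Paley frames. By part~(a), these remain Paley frames of $L_S$. By part~(b) and the proof of Theorem~\ref{t:rankfour}, every assignment of signs is realized by a staircase of $L_S$. Now apply Corollary~\ref{c:manyframes}.
\end{proof}

\subsection{Hilbert schemes of group orbits}
\label{subsec:ghilb}

We next extend Theorem~\ref{t:isolated} to other groups.

\begin{cor}\label{c:ghilb}
For every $k \ge 5$, some finite cyclic subgroup $G \subset \GL_k(\CC)$ has a disconnected $G$-Hilbert scheme. As $k$ varies, the $G$-Hilbert scheme of a cyclic group can have arbitrarily many connected components.
\end{cor}

\begin{proof}
Let $L_1$ and $L_2$ be lattices of finite index, with polynomial rings $\CC[x]$ and $\CC[x']$. For a point $I$ of $\cH(L_1 \oplus L_2)$ over a $\CC$-algebra $\cO$, the degree 0 part of $\cO[x,x']/I$ is an $\cO$-algebra that is locally free of rank 1, so it equals $\cO$. Hence the part of degree $(\gamma, 0)$ is spanned by monomials in $x$ alone, and likewise for $x'$. Intersecting $I$ with $\cO[x]$ and $\cO[x']$ therefore defines a morphism
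$$\cH(L_1 \oplus L_2) \longrightarrow \cH(L_1) \times \cH(L_2).$$
It is surjective, since it sends the ideal generated by $I_1$ and $I_2$ to $(I_1, I_2)$.

For the first claim, take the direct sum of the lattice in Example~\ref{e:twenty} and lattices $\ell\ZZ \subset \ZZ$ for $k - 5$ distinct primes $\ell > 5$. For the second, take direct sums of lattices from Theorem~\ref{t:isolated} with pairwise coprime values of $m$. In both cases, the resulting group is cyclic.
\end{proof}

\begin{example}\label{e:speciallinear}
Isolated points also occur for subgroups of the special linear group. Let $A \subset \ZZ_{11}^2$ consist of the vectors
$$(1,2), \ (1,3), \ \ldots, \ (1,10), \qquad (-3,0), \qquad (5,5), \qquad \text{and} \qquad (0,-4).$$
There is one on each of the 12 lines through the origin, so $L_A$ has a star whose arms all have length 10, and the degrees of its tips are the negatives of the elements of $A$. Each outer Betti element $11e_i$ has degree 0. An outer Betti element $e_i + e_j$ could only have the degree of a tip if three distinct elements of $A$ had sum 0, but the first coordinate of such a sum is one of $-2$, $-1$, $2$, $3$, $6$, or $7$. Thus Proposition~\ref{p:star} applies. The elements of $A$ have sum 0, so the corresponding group lies in $\SL_{12}(\CC)$.
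\end{example}

\subsection{The remaining cases}
\label{subsec:questions}

Between the irreducibility theorem in rank 2 and Theorem~\ref{t:rankfour}, a single rank is left. There, the analogous graph of triangulations is known to be connected~\cite{corankthree}.

\begin{question}\label{q:rankthree}
Is $\cH(L)$ connected for every lattice $L$ of rank 3? Is it connected for every lattice of finite index in $\ZZ^4$?
\end{question}

We have not tried to minimize the embedding dimension in Theorem~\ref{t:numerical}. The least value for which $\cH(L_S)$ can be disconnected lies between 4 and 50. In the finite setting, every star constructed above relies on a proper nontrivial subgroup, which prompts a final question.

\begin{question}\label{q:prime}
If $m$ is prime and $A \subseteq \ZZ_m \setminus \{0\}$, are any two staircases of $L_A$ joined by a sequence of flips?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
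\end{document}
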